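\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{\bf Corrected BDF convolution quadrature of any order on arbitrary time meshes for fractional evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin, Li and Zhou proved that the $k$-step BDF convolution quadrature for subdiffusion, suitably corrected, has order $k\le6$ on uniform meshes, for incompatible and nonsmooth data. We extend their estimate to every order $k\ge2$ and every time mesh, with local step sizes in place of the uniform one. The scheme uses a BDF whose stencil skips some mesh points, and it needs one elliptic solve per step. It also applies to the diffusion-wave problem, for all $\al\in(1,2)$ and without a CFL condition. For the usual variable-step BDF$k$, $k\le 6$, we prove the same estimate on a class of meshes that includes all graded meshes, and we show that for $3\le k\le6$ no correction makes it valid on all meshes. As a consequence, order $k$ is attained uniformly in time, also for sources with jumps.
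\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns convolution quadrature (CQ) based on backward difference formulas (BDFs) with variable steps for the problem
\begin{equation}\label{eqn:fde}
 \partial_t^\al(u(t)-v)-Au(t)=f(t),\quad 0<t\le T,\qquad u(0)=v,
\end{equation}
where $\partial_t^\al$ is the Riemann--Liouville derivative of order $\al\in(0,1)$. The operator $A$ is closed and densely defined in a complex Banach space $(X,\|\cdot\|)$, and for some $\phi\in(\al\pi/2,\pi)$
\begin{equation}\label{eqn:resolvent}
 \|(z-A)^{-1}\|\le c|z|^{-1},\qquad z\in\Sigma_\phi:=\{z\ne0:|\arg z|<\phi\}.
\end{equation}
The Dirichlet Laplacian in $L^2(\Omega)$ and its Galerkin approximations satisfy \eqref{eqn:resolvent} for every $\phi<\pi$.

The solution of \eqref{eqn:fde} is in general singular at $t=0$, and this reduces Lubich's CQ \cite{Lubich86,Lubich04} to first order. Building on the second-order corrections in \cite{LST,CLP}, Jin, Li and Zhou \cite[Theorem 2.2]{JLZ} modified the first $k-1$ steps of BDF$k$, $k\le6$. For a constant step size $\tau$ they proved, with $g=f+Av$,
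\begin{equation}\label{eqn:JLZ}
 \|U^n-u(t_n)\|\le c\tau^k\bigg(\sum_{\ell=0}^{k-1}t_n^{\al+\ell-k}\|g^{(\ell)}(0)\|+\int_0^{t_n}(t_n-s)^{\al-1}\|g^{(k)}(s)\|\,ds\bigg).
\end{equation}
Their analogue for $\al\in(1,2)$ needs a CFL condition if $k\ge3$ and $\al$ is close to $2$. Singular sources \cite{ShiChen}, and a seventh-order formula for parabolic problems \cite{CSYZ}, have since been treated by integrating the data exactly and differentiating them numerically. All these analyses use generating functions and hence a uniform mesh. Such a mesh leaves an error of size $\tau^\al$ near $t=0$ and cannot be adapted to the source.

CQ with variable steps is due to L\'opez-Fern\'andez and Sauter \cite{LFS}. Banjai and Ferrari \cite{BF} analyzed a trapezoidal version and tested a BDF2 version numerically. The work closest to ours is that of Guo and L\'opez-Fern\'andez \cite{GL1,GL2}. For Runge--Kutta methods of order $p$ and stage order $q$, and $\al\in(0,1)$, they obtain the order $\min(p,q+1+\al)$ up to a logarithm. On general meshes their bound involves the largest step and requires derivatives of the data to vanish at $t=0$; on graded meshes that requirement is removed. Other high-order methods for graded meshes are studied in \cite{Kopteva,LiMa}. For differential equations of integer order, the stability of variable-step multistep methods under conditions on the step ratios is a classical subject \cite{Grigorieff,PGA,SFF}.

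Our aim is to prove \eqref{eqn:JLZ} with no restriction on the mesh or the order. The main result, Theorem \ref{thm:conv}, replaces $\tau^k$ by the local quantity
\[
 h(s)^k+\frac1{t_n-s}\int_s^{t_n}h(t)^k\,dt,
\]
where $h$ is a Lipschitz envelope of the step sizes, and $s=0$ in the terms with $g^{(\ell)}(0)$. There is no compatibility condition and no logarithmic factor, and initial data in $X$ are allowed. The theorem covers two choices of the BDF stencil. A stencil that skips mesh points works for every $k\ge2$ on every mesh. The usual stencil works for $k\le6$ if the steps vary slowly on average, and on a uniform mesh this case gives back \eqref{eqn:JLZ}. Theorem \ref{thm:rough} complements this with a local estimate for sources that are merely bounded. In the proofs, generating functions are replaced by a maximum-norm resolvent bound for the BDF matrix.

Section \ref{sec:scheme} describes the scheme, its correction and the error estimates. Section \ref{sec:dw} treats the diffusion-wave problem. Section \ref{sec:examples} discusses graded meshes and a counterexample for the usual stencil. The longer proofs are in the appendices. Unless stated otherwise, the constant $c$ is independent of the data, of $T$ and $n$, and of the mesh within the class under consideration.

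\section{Variable-step BDFs for subdiffusion and their correction}\label{sec:scheme}

Fix an integer $k\ge2$ and an angle $\theta\in(\pi/2,\pi)$ with $\al\theta<\phi$. Put $\psi=\pi-\theta$ and $S=\{\la\ne0:|\arg\la|\le\psi\}$. Let $0=t_0<\dots<t_N=T$, $\tau_n=t_n-t_{n-1}$ and $I_n=[t_{n-1},t_n]$. We extend the mesh by $t_{-j}=-j\tau_1$, and we extend sequences $y=(y^n)_{n=1}^N$ by zero to $n\le0$. A function is identified with its nodal values, and $\|y\|_\infty=\max_n|y^n|$.

A \emph{stencil} at $t_n$ consists of mesh points $t_n=s_0>s_1=t_{n-1}>s_2>\dots>s_k$. The corresponding BDF is
\begin{equation}\label{eqn:D}
 (Dy)^n=P'(t_n)=\sum_{i=0}^kd_{n,i}\,y(s_i),
\end{equation}
where $P$ is the polynomial of degree at most $k$ that interpolates $y$ on the stencil. We use two stencils.
\begin{itemize}
\item The \emph{consecutive} stencil has $s_i=t_{n-i}$.
\item The \emph{spread} stencil has a parameter $M\ge1$. Here $s_2$ is the largest mesh point with $s_1-s_2\ge M\tau_n$, and $s_i$, $i\ge3$, is the largest mesh point with $s_{i-1}-s_i\ge s_{i-2}-s_{i-1}$.
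\end{itemize}
The $N\times N$ matrix $D$ is lower triangular with diagonal entries $d_{n,0}=\sum_{i\ge1}(t_n-s_i)^{-1}>0$. Its principal power $D^\al$ is therefore defined and lower triangular. For the consecutive stencil on a uniform mesh, $D^\al$ is the CQ generated by BDF$k$. With $g=f+Av$, the corrected scheme is
\begin{equation}\label{eqn:scheme}
 \big(D^\al(U-v)\big)^n-AU^n=f(t_n)+\sum_{\ell=0}^{k-2}a_\ell^n\,g^{(\ell)}(0),\qquad 1\le n\le N.
\end{equation}
The scalars $a_\ell^n$ are chosen in Section \ref{ssec:corr}. Step $n$ requires one solve with $d_{n,0}^\al-A$.

\subsection{Stability of the BDF matrix}

For $k\le6$, let $\vartheta_k$ be the angle of $A(\vartheta_k)$-stability of the constant-step BDF$k$ \cite{HW}.

\begin{condition}\label{cond}
One of the following holds.
\begin{itemize}
\item[\rm(i)] The stencil is spread, with a fixed $M\ge2^{k+2}/\cos\psi$. The order $k\ge2$ and the mesh are arbitrary.
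\item[\rm(ii)] The stencil is consecutive, $k\le6$, $\psi<\vartheta_k$, and
\begin{equation}\label{eqn:slow}
 \sum_{j=m+1}^n\Big|\log\frac{\tau_j}{\tau_{j-1}}\Big|\le\Lambda\frac nm+\epsilon_0(n-m),\qquad 1\le m<n\le N.
\end{equation}
Here $\Lambda\ge0$ is any fixed number and $\epsilon_0=\epsilon_0(k,\psi,\Lambda)\in(0,1]$ is sufficiently small.
\end{itemize}
\end{condition}

For the Laplacian and $\al<1$, the angle $\psi$ may be taken as small as we like. Every graded mesh $t_n=T(n/N)^r$, $r\ge1$, satisfies \eqref{eqn:slow} with $\Lambda=r-1$, because its steps are nondecreasing and $\tau_n/\tau_m\le r(n/m)^{r-1}$. Doubling or halving the step at sufficiently long intervals is also allowed. Case (i) is in the spirit of the theorem of Grigorieff and Schroll \cite{GS} that constant-step $A(\psi)$-stable multistep methods of every order exist for each $\psi<\pi/2$.

For $\kappa\in(0,1]$ define
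\begin{equation}\label{eqn:h}
 h(t)=\max_{1\le j\le N}\big\{\tau_j-\kappa\dist(t,I_j)\big\},\qquad 0\le t\le T .
\end{equation}
This is the least $\kappa$-Lipschitz function with $h\ge\tau_j$ on $I_j$ for all $j$. Let $(By)^n=(y^n-y^{n-1})/\tau_n$, and let $w_n=t_n-s_k$ be the width of the stencil. The following theorem, proved in Appendix \ref{app:stab}, contains the bounds on $D$ that the error analysis uses.

\begin{theorem}\label{thm:stab}
Under Condition \ref{cond} there is $C_*\ge1$, depending only on $k$, $\psi$, and $M$ or $\Lambda$, such that
\begin{gather}
 \sum_{i=1}^k|d_{n,i}|(t_n-s_i)\le C_*,\qquad w_n\le C_*h(t_n),\qquad 1\le n\le N,\label{eqn:geom}\\
 |\la|\,\|y\|_\infty+\|By\|_\infty\le C_*\|(D+\la)y\|_\infty,\qquad \la\in S\cup\{0\},\ y\in\mathbb C^N.\label{eqn:stab}
\end{gather}
\end{theorem}

Since $C_*$ does not depend on $\kappa$, we may fix from now on
\begin{equation}\label{eqn:kappa}
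 \nu=k+2,\qquad \kappa=(\nu2^{\nu+1}C_*^3)^{-1},\qquad H=h(0).
\end{equation}

\subsection{The correction criterion and the coefficients $a_\ell^n$}\label{ssec:corr}

Let $p_\ell(t)=t^\ell/\ell!$ for $t>0$, $p_\ell(t)=0$ for $t\le0$, and $p_{-1}=0$. The correction in \eqref{eqn:scheme} replaces $p_\ell$ in the Taylor expansion of $g$ by the sequence $F_\ell=p_\ell+a_\ell$. Exact integration maps $p_\ell$ to $p_{\ell+1}$. We ask that discrete integration of $F_\ell$ do the same, up to an error concentrated near $t=0$. More precisely, we require that $\varepsilon_{\ell,i}:=D^{-i}F_\ell-p_{\ell+i}$ satisfy
\begin{equation}\label{crit}
 |\varepsilon_{\ell,i}^n|\le cH^{\ell+i}(1+t_n/H)^{-\nu},\qquad 0\le\ell\le k-2,\quad -1\le i\le k-1-\ell .
\end{equation}

The first candidate is $F_\ell=D^{k-1-\ell}p_{k-1}$, following the idea of \cite{LST,CLP,ShiChen}. On an irregular mesh this sequence can be very large at very short steps. We therefore apply the filter
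\[
 \Phi(x)=(1+x)^{1-2k}\sum_{i=0}^{k-1}\binom{2k-1}{i}x^i ,
\]
which satisfies $\Phi(x)=1+O(x^k)$ as $x\to0$ and $\Phi(x)=O(x^{-k})$ as $x\to\infty$.

\begin{lemma}\label{lem:corr}
Let Condition \ref{cond} hold. Criterion \eqref{crit} is satisfied in each of the following cases.
\begin{itemize}
\item[\rm(a)] $F_\ell=\Phi(HD)D^{k-1-\ell}p_{k-1}$. No further assumption on the mesh is needed.
\item[\rm(b)] $F_\ell=D^{k-1-\ell}p_{k-1}$, provided that $\tau_j\ge c_0H$ whenever $t_j\le2^{k+1}C_*H$, for a fixed $c_0>0$. In this case only a bounded number of starting steps is corrected.
\item[\rm(c)] The mesh is uniform, the stencil is consecutive, and the $k-1$ starting corrections satisfy the two algebraic criteria of \cite[Section 2.1]{JLZ}.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app:decay}. The coefficients in (a) and (b) do not involve $A$ or the data, and they are computed in $O(N)$ scalar operations.

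\subsection{Error estimates}

For $0\le s<t\le T$ put
\[
 \HH(s,t)=h(s)^k+\frac1{t-s}\int_s^th(\xi)^k\,d\xi .
\]

\begin{theorem}\label{thm:conv}
Let Condition \ref{cond} and Criterion \eqref{crit} hold. Let $v\in D(A)$ and $f\in W^{k,1}(0,T;X)$. Then the solution of \eqref{eqn:scheme} satisfies, for $1\le n\le N$,
\begin{equation}\label{eqn:main}
\begin{aligned}
 \|U^n-u(t_n)\|\le{}& c\,\HH(0,t_n)\bigg(t_n^{\al-k}\|f(0)+Av\|+\sum_{\ell=1}^{k-1}t_n^{\al+\ell-k}\|f^{(\ell)}(0)\|\bigg)\\
 &+c\int_0^{t_n}\HH(s,t_n)(t_n-s)^{\al-1}\|f^{(k)}(s)\|\,ds .
\end{aligned}
\end{equation}
The term $t_n^{\al-k}\|f(0)+Av\|$ may be replaced by $t_n^{-k}\|v\|+t_n^{\al-k}\|f(0)\|$. In that form the estimate holds for all $v\in X$, with $U^n$ and $u(t_n)$ defined by continuous extension in $v$.
\end{theorem}

The proof is in Appendix \ref{app:conv}. With Condition \ref{cond}(i) and Lemma \ref{lem:corr}(a), the theorem applies to every $k\ge2$ and every mesh.

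\begin{remark}
On a uniform mesh $\HH=2\tau^k$, so Lemma \ref{lem:corr}{\rm(c)} recovers \eqref{eqn:JLZ}. In general $\HH\le2\max_j\tau_j^k$, and \eqref{eqn:h} gives $\int_0^Th^k\,dt\le c\sum_j\tau_j^{k+1}$. An isolated long step away from $t=0$ thus enters $\HH(0,T)$ only with the power $k+1$.

A factor of at least $c\tau_j^k$ for $s\in I_j$ is needed in the integral in \eqref{eqn:main}. Indeed, take $A=0$, $v=0$, and for $f$ a fixed nonnegative bump scaled to the middle third of $I_j$. Then $U=0$, whereas $u(t_n)\ge c\tau_j^k\int_{I_j}(t_n-s)^{\al-1}|f^{(k)}(s)|\,ds$ for $n\ge j$.
\end{remark}

A singularity of the source can be resolved by the mesh alone. To quantify this, extend $g=f+Av$ by zero to $t\le0$ and set
\[
 \osc(a)=\inf_P\ \sup_{s\le T}\ \frac{\|g(s)-P(s)\|}{(1+|s-a|/h(a))^k},\qquad 0\le a\le T,
\]
where $P$ runs over the $X$-valued polynomials of degree less than $k$. The next result is proved in Appendix \ref{app:rough}. By linearity, it and Theorem \ref{thm:conv} can be applied to different parts of the data.

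\begin{theorem}\label{thm:rough}
Let Condition \ref{cond} hold, let $v\in D(A)$, and let $f:[0,T]\to X$ be bounded and strongly measurable. Then the scheme \eqref{eqn:scheme} without the correction terms satisfies
\[
 \|U^n-u(t_n)\|\le c\int_0^{t_n}(t_n-s)^{\al-1}\osc(s)\,ds,\qquad 1\le n\le N .
\]
\end{theorem}

\section{Corrected BDFs for the diffusion-wave problem}\label{sec:dw}

Let now $1<\al<2$, assume \eqref{eqn:resolvent} with $\phi>\al\pi/2$, and choose $\theta$ and $\psi$ as before. Consider
\[
 \partial_t^\al(u-v-tb)-Au=f,\qquad u(0)=v,\quad u'(0)=b .
\]
As in \cite[Section 3]{JLZ}, one derivative of $f$ is saved by working with a primitive. Put $g=f+Av+tAb$ and $G(t)=\int_0^tg(s)\,ds$. We set $U^n=v+t_nb+W^n$, where
\begin{equation}\label{eqn:scheme-dw}
 D^\al W-AW=D\bigg(G+\sum_{\ell=1}^{k-2}a_\ell\,g^{(\ell-1)}(0)\bigg).
\end{equation}
The coefficients $a_\ell$ are those of Section \ref{ssec:corr}. The following estimate is proved in Appendix \ref{app:conv}.

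\begin{theorem}\label{thm:dw}
Let Condition \ref{cond} and Criterion \eqref{crit} hold. Let $v,b\in D(A)$ and $f\in W^{k-1,1}(0,T;X)$. Then for $1\le n\le N$
\[
 \|U^n-u(t_n)\|\le c\,\HH(0,t_n)\sum_{\ell=0}^{k-2}t_n^{\al+\ell-k}\|g^{(\ell)}(0)\|
 +c\int_0^{t_n}\HH(s,t_n)(t_n-s)^{\al-2}\|g^{(k-1)}(s)\|\,ds .
\]
\end{theorem}

\begin{remark}
For the Laplacian, the requirement $\psi<\vartheta_k$ in Condition \ref{cond}{\rm(ii)} can be met exactly when $\al<\pi/(\pi-\vartheta_k)$. This is the range of unconditional stability in \cite{JLZ}. Condition \ref{cond}{\rm(i)} can be met for every $\al<2$ and every $k\ge2$, so no CFL condition arises. The parameter $M$ tends to infinity as $\al\to2$.
\end{remark}

\section{Examples and discussions}\label{sec:examples}

In this section $0<\al<1$.

\subsection{Graded meshes}

\begin{corollary}\label{cor:graded}
Let Condition \ref{cond} hold and $v\in D(A)$. The constants below may depend on $r$, $T$ and the data.
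\begin{itemize}
\item[\rm(a)] Let $f\in C^k([0,T];X)$ and $t_n=T(n/N)^r$ with $r\ge1$. With the correction of Lemma \ref{lem:corr}{\rm(b)},
\[
 \|U^n-u(t_n)\|\le c\,t_n^\al n^{-k}.
\]
Thus the error is $O(N^{-k})$ at $t=T$ for every $r\ge1$, and uniformly in $n$ for $r\ge k/\al$.
\item[\rm(b)] Let $d(t)$ be the distance from $t$ to a finite subset of $[0,T]$ containing $0$. Let $f$ be of class $C^k$ off this set, with $\|f^{(i)}(t)\|\le c\,d(t)^{-i}$ for $0\le i\le k$. Suppose that
\begin{equation}\label{eqn:grading}
 \tau_j\le c\big(N^{-r}+N^{-1}d(t)^{1-1/r}\big)\quad\text{for } t\in I_j,\ 1\le j\le N,
\end{equation}
with $r>k/\al$. Then the uncorrected scheme satisfies $\max_n\|U^n-u(t_n)\|\le cN^{-k}$.
\end{itemize}
\end{corollary}

\begin{proof}
Under \eqref{eqn:grading} with any $r\ge1$, the function $2cN^{-1}(d(t)+LN^{-r})^{1-1/r}$, $L\ge1$, majorizes the steps. Its Lipschitz constant is at most $2cL^{-1/r}$, which is below $\kappa$ for large $L$. Hence $h(t)$ obeys the bound in \eqref{eqn:grading} with a larger constant.

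In (a) this applies with $d(t)=t$. It gives $H\le c\tau_1$, so that Lemma \ref{lem:corr}(b) is applicable, and $h\le ct_n/n$ on $[0,t_n]$. The claim follows from Theorem \ref{thm:conv}.

In (b), the Taylor polynomial $P$ of $g$ at $a$ of degree $k-1$ satisfies $\|g(s)-P(s)\|\le c(|s-a|/d(a))^k$ for all $s\le T$. Using this $P$ or $P=0$ gives $\osc(a)\le c\min(1,h(a)/d(a))^k\le cN^{-k}d(a)^{-k/r}$. Since $k/r<\al$, Theorem \ref{thm:rough} and H\"older's inequality complete the proof.
\end{proof}

Part (b) includes sources with jumps and with terms $|t-t_*|^\beta$, $\beta>0$.

\subsection{Failure of the consecutive stencil on general meshes}

Some mesh condition is necessary in Condition \ref{cond}(ii), whatever correction is used. The proof is in Appendix \ref{app:counter}.

\begin{proposition}\label{prop:counter}
Let $3\le k\le6$, let $A$ be the Dirichlet Laplacian in $L^2(\Omega)$ for a bounded domain $\Omega$, and use the consecutive stencil. Fix a sufficiently small $\epsilon>0$, and consider the meshes $t_{2m}=m\tau$, $t_{2m+1}=(m+\epsilon)\tau$ with $t_N\le1$. Then \eqref{eqn:main} does not hold with a constant independent of $\tau$, even if $v=0$ and $f$ is smooth and vanishes near $t=0$.
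\end{proposition}

The results have some limitations. The lower bound on $M$ is only sufficient, and the error constant grows with $M$. The number $\epsilon_0$ comes from a compactness argument and is not explicit. The correction in Lemma \ref{lem:corr}(a) decays away from $t=0$, but it is not confined to finitely many steps.

\appendix

\section{Proof of Theorem \ref{thm:stab}}\label{app:stab}

Lagrange's formula gives
\begin{equation}\label{eqn:lagrange}
 d_{n,i}(t_n-s_i)=-\prod_{1\le l\le k,\ l\ne i}\frac{t_n-s_l}{s_i-s_l},\qquad 1\le i\le k .
\end{equation}

\emph{Case (i).} The gaps $\sigma_l=s_{l-1}-s_l$ are nondecreasing in $l$. Hence $t_n-s_l\le l\sigma_l$ and $|s_i-s_l|\ge\sigma_l$, so \eqref{eqn:lagrange} is bounded by $k!$.

Next let $i\ge2$, let $\sigma$ be the lower bound imposed on $\sigma_i$ (that is, $M\tau_n$ or $\sigma_{i-1}$), and write $s_i=t_{l-1}$. Then $t_l>s_{i-1}-\sigma$. Since $h$ is $1$-Lipschitz, $\tau_l\le h(t_n)+t_n-t_l$; this also holds for $l\le0$, where $\tau_l=\tau_1\le h(0)$. Thus $\sigma_i\le2\sigma+h(t_n)+t_n-s_{i-1}$. As $\sigma_1\le h(t_n)$, induction on $i$ proves \eqref{eqn:geom}.

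A first divided difference of $y$ is an average of values of $By$. Moreover $s_{i+1}-s_{l+1}\ge s_i-s_l$ for $l>i$. Induction on $j-i$ therefore gives
\[
 |y[s_i,\dots,s_j]|\le2^{j-i-1}\|By\|_\infty\prod_{l=i+2}^j(s_i-s_l)^{-1},\qquad i<j .
\]
By Newton's form of the interpolant,
\[
 |(Dy-By)^n|=\bigg|\sum_{j=2}^ky[s_0,\dots,s_j]\prod_{l=1}^{j-1}(s_0-s_l)\bigg|
 \le\sum_{j=2}^k\frac{2^{j-1}\tau_n}{s_0-s_j}\|By\|_\infty\le\frac{2^k}M\|By\|_\infty .
\]
Let $r=(B+\la)y$, so that $(1+\la\tau_n)y^n=y^{n-1}+\tau_nr^n$. Taking $n$ where $|y^n|$ is largest, we find $|\la|\|y\|_\infty\le\|r\|_\infty/\cos\psi$. Consequently $\|By\|_\infty\le2\|r\|_\infty/\cos\psi$. By the choice of $M$ we have $\|(D-B)y\|_\infty\le\|r\|_\infty/2$, and hence $\|r\|_\infty\le2\|(D+\la)y\|_\infty$. This proves \eqref{eqn:stab}.

\medskip
\emph{Case (ii).} The ratios $\omega_j=\tau_j/\tau_{j-1}$ satisfy $|\log\omega_j|\le2\Lambda+1$, so \eqref{eqn:geom} follows from \eqref{eqn:lagrange}. We can write
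\[
 (Dy)^j=(\mathcal LBy)^j,\qquad (\mathcal LZ)^j=\sum_{i=0}^{k-1}\gamma_{j,i}Z^{j-i}.
\]
The $\gamma_{j,i}$ are continuous functions of $\omega_j,\dots,\omega_{j-k+2}$, with $\gamma_{j,0}>0$ and $\sum_i\gamma_{j,i}=1$. For constant steps, $\sum_i\gamma_{j,i}\zeta^i=\delta(\zeta)/(1-\zeta)$, where $\delta(\zeta)=\sum_{i=1}^k(1-\zeta)^i/i$. We use the classical stability properties of BDF$k$, $k\le6$ \cite{HW}: neither $\delta(\zeta)/(1-\zeta)$ nor $\delta(\zeta)+x$, for $x\ne0$ with $|\arg x|<\vartheta_k$, has a zero in $|\zeta|\le1$.

Consider first a mesh indexed by $j\le0$ with $\sum_{j\le0}|\log\omega_j|<\infty$. On such a mesh,
\begin{equation}\label{eqn:liouville}
 \text{every bounded solution of }\mathcal LZ=0,\text{ or of }(D+\la)Y=0\text{ with }\la\in S,\text{ vanishes.}
\end{equation}
Indeed, $\tau_j$ has a finite positive limit as $j\to-\infty$. The companion matrices of either recurrence thus converge to a matrix of spectral radius less than one. In a suitable norm they are uniform strict contractions for all sufficiently negative $j$, and \eqref{eqn:liouville} follows.

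Suppose that \eqref{eqn:stab} fails for all $\epsilon_0$ and $C_*$. Then there is a sequence of meshes satisfying \eqref{eqn:slow} with $\epsilon_0\to0$, and of $\la$ and $y$, such that $Y=\la y$ and $Z=By$ obey
\[
 \max(\|Y\|_\infty,\|Z\|_\infty)=1,\qquad \|\mathcal LZ+Y\|_\infty\to0,\qquad Y^j-Y^{j-1}=\la\tau_jZ^j .
\]
We pass to subsequences as needed. Let $\|Y\|_\infty\to\eta$. Choose $n$ with $|Y^n|=\|Y\|_\infty$ if $\eta>0$, and with $|Z^n|=1$ if $\eta=0$. We may assume that $\omega_{n+j}$, $Y^{n+j}$ and $Z^{n+j}$ converge for each $j\le0$, with limits $\bar\omega_j$, $\bar Y^j$ and $\bar Z^j$. Then $\mathcal L\bar Z+\bar Y=0$ on the mesh with ratios $\bar\omega_j$ and last step $1$. If $n$ stays bounded, all but finitely many $\bar\omega_j$ equal $1$. If $n\to\infty$, then \eqref{eqn:slow} gives $\sum_j|\log\bar\omega_j|\le\Lambda$. So \eqref{eqn:liouville} applies to the limit mesh.

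If $\eta=0$, then $\mathcal L\bar Z=0$, contradicting $|\bar Z^0|=1$. If $\eta>0$, then $|\bar Y^0|=\eta$. Let $|\la|\tau_n\to x\in[0,\infty]$ and $\la/|\la|\to e^{\ii\beta}$, where $|\beta|\le\psi$.
\begin{itemize}
\item If $x=\infty$, then $\bar Z=0$ and hence $\bar Y=0$.
\item If $0<x<\infty$, then $(D+xe^{\ii\beta})\bar Y=0$ and hence $\bar Y=0$.
\item If $x=0$, then $\bar Y$ is constant. Thus $\mathcal L(\bar Z+\bar Y)=0$ and $\bar Z=-\bar Y$. But $|Y^{n-1}|\le|Y^n|$ implies $\operatorname{Re}(\la Z^n/Y^n)\ge0$, which in the limit reads $-\cos\beta\ge0$.
\end{itemize}
Each case is contradictory. \qed

\section{Decay estimates and proof of Lemma \ref{lem:corr}}\label{app:decay}

Formula \eqref{eqn:D} is exact for polynomials of degree at most $k$. For a function $y$ on $[s_k,t_j]$, Taylor's formula at $t_j$ and \eqref{eqn:geom} give
\begin{equation}\label{eqn:consist}
 |(Dy)^j|\le C_*\sup|y'|,\qquad |(Dy)^j-y'(t_j)|\le C_*w_j^{i-1}\sup|y^{(i)}|,\quad i=k,k+1 .
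\end{equation}
The suprema are essential suprema over $[s_k,t_j]$. For $0\le a\le t_j$ we have $w_j\le C_*(h(a)+\kappa(t_j-a))$. Since $\kappa C_*\le1/4$, it follows that
\begin{equation}\label{eqn:half}
 t_j-a\ge4C_*h(a)\quad\Longrightarrow\quad s_k-a\ge(t_j-a)/2 .
\end{equation}

We obtain decay by conjugation with a weight, an idea that goes back to Combes and Thomas \cite{CT}. All matrices below are scalar, so the bounds also hold for $X$-valued sequences.

\begin{lemma}\label{lem:weight}
Let $a\in[0,T]$, $R\ge h(a)$ and $\rho(t)=(1+\kappa(t-a)_+/R)^\nu$. Let $r^j=0$ for $t_j<a$. Then
\[
 \|\rho BD^{-1}r\|_\infty\le2C_*\|\rho r\|_\infty,\qquad
 |\la|\,\|\rho(D+\la)^{-1}r\|_\infty\le2C_*\|\rho r\|_\infty\quad\text{for }\la\in S,\ |\la|R\ge1 .
\]
\end{lemma}

\begin{proof}
By triangularity only the rows with $t_j\ge a$ matter. For $s\in[s_k,t_j]$ put $x=\kappa(t_j-s)/(R+\kappa(t_j-a))$. Then $x\le\kappa C_*\le1/4$, and
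\begin{equation}\label{eqn:ratio}
 0\le\frac{\rho(t_j)}{\rho(s)}-1\le(1-x)^{-\nu}-1\le\nu2^\nu x\le\frac1{2C_*^3}\min\Big(C_*,\frac{t_j-s}R\Big).
\end{equation}
Let $y=(D+\la)^{-1}r$. By \eqref{eqn:geom} and \eqref{eqn:ratio},
\[
 \|D(\rho y)-\rho Dy\|_\infty\le\frac{\|\rho y\|_\infty}{2C_*^2R}\le\frac{|\la|}{2C_*}\|\rho y\|_\infty .
\]
Applying \eqref{eqn:stab} to $\rho y$ gives the second bound.

For the first bound, write $(Dy)^j=\sum_{i\ge1}d_{j,i}(y(s_i)-y(t_j))$. This shows that row $j$ of $\mathcal L=DB^{-1}$ involves only nodes in $(s_k,t_j]$ and has absolute sum at most $C_*$. For $Z=BD^{-1}r$, \eqref{eqn:ratio} therefore gives $\|\mathcal L(\rho Z)-\rho r\|_\infty\le(2C_*)^{-1}\|\rho Z\|_\infty$. Finally, $\|\mathcal L^{-1}\|_\infty\le C_*$ by \eqref{eqn:stab} with $\la=0$.
\end{proof}

For $0\le a\le t_n$ define
\[
 \GG_\la(a,t_n)=\frac1{1+|\la|h(a)}\bigg(1+\frac{|\la|(t_n-a)}{1+|\la|h(a)}\bigg)^{-\nu}.
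\]

\begin{lemma}\label{lem:green}
Let $r^j=0$ for $t_j<a$, and $|r^j|\le(1+(t_j-a)/h(a))^{-\nu}$ for $t_j\ge a$. Then
\[
 |((D+\la)^{-1}r)^n|\le c\,h(a)\,\GG_\la(a,t_n),\qquad\la\in S,\quad t_n\ge a .
\]
\end{lemma}

\begin{proof}
Put $\eta=h(a)$ and $y=(D+\la)^{-1}r$. If $|\la|\eta\ge1$, use Lemma \ref{lem:weight} with $R=\eta$.

Let $|\la|\eta\le1$ and $V=D^{-1}r$. Lemma \ref{lem:weight} gives $|(BV)^j|\le c(1+(t_j-a)/\eta)^{-\nu}$ for $t_j\ge a$, and $V^j=0$ for $t_j<a$. A step that contains $a$ has length at most $\eta$, so summation yields $\|V\|_\infty\le c\eta$. With $\chi(t)=(1-|\la|(t-a)_+)_+$ we have
\[
 \big((D+\la)(y-\chi V)\big)^j=(1-\chi(t_j))r^j-\la\chi(t_j)V^j-\sum_{i=1}^kd_{j,i}\big(\chi(s_i)-\chi(t_j)\big)V(s_i).
\]
All three terms vanish for $t_j<a$. For $t_j\ge a$, each is bounded by $c|\la|\eta(1+|\la|(t_j-a))^{-\nu}$. For the first term this follows from $1-\chi(t_j)=\min(1,|\la|(t_j-a))$. The other two are $O(|\la|\eta)$ by \eqref{eqn:geom}, and they vanish for $t_j-a\ge4C_*/|\la|$ by \eqref{eqn:half}. Lemma \ref{lem:weight} with $R=1/|\la|$ now gives $|(y-\chi V)^n|\le c\eta(1+|\la|(t_n-a))^{-\nu}$. The sequence $\chi V$ obeys the same bound.
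\end{proof}

Given $s\in[0,t_n]$, define blocks $J_i=[b_i,b_{i+1})$ by $b_0=s$ and $b_{i+1}=b_i+h(b_i)$. The values of $h$ on two adjacent blocks are comparable. If $r^j=0$ for $t_j<s$, then Lemma \ref{lem:green}, applied to each block, gives
\begin{equation}\label{eqn:blocks}
 |((D+\la)^{-1}r)^n|\le c\sum_{b_i\le t_n}h(b_i)\,\GG_\la(b_i,t_n)\max_{t_j\in J_i}|r^j| .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:corr}]
(a) Let $q_0(t)=\min(1,t_+/H)$, and $q_i=p_i$ for $i\ne0$. Put $r_i=q_{i-1}-Dq_i$ for $0\le i\le k-1$. By \eqref{eqn:half} and \eqref{eqn:consist}, $r_i$ vanishes for $t_j\ge4C_*H$, and $\|r_i\|_\infty\le cH^{i-1}$. By telescoping, $q_\ell=-\sum_{i=0}^\ell D^{i-\ell-1}r_i$.

Define $F_\ell$ by the formula in (a) for all $-1\le\ell\le k-1$, so that $D^{-i}F_\ell=F_{\ell+i}$. Then
\[
 F_\ell-q_\ell=\sum_{i=0}^{k-1}H^{\ell+1-i}\Psi_{\ell,i}(HD)r_i,\qquad
 \Psi_{\ell,i}(x)=x^{i-\ell-1}\big(\mathbf 1_{\{i\le\ell\}}-\Phi(x)\big).
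\]
The rational function $\Psi_{\ell,i}$ is bounded at $0$ and at $\infty$, and its only pole is $-1$. It is therefore a polynomial in $(1+x)^{-1}$. Repeated use of Lemma \ref{lem:weight} with $a=0$, $R=H$ and $\la=1/H$ gives $|F_\ell^n-q_\ell(t_n)|\le cH^\ell(1+t_n/H)^{-\nu}$. The difference $q_\ell-p_\ell$ satisfies the same bound, and \eqref{crit} follows.

(b) By \eqref{eqn:half} and induction, $(D^ip_{k-1})^n=p_{k-1-i}(t_n)$ for $t_n\ge2^{i+1}C_*H$ and $0\le i\le k$. The rows of $D$ with $t_n\le2^{k+1}C_*H$ have absolute sum at most $2C_*/(c_0H)$. Hence $|(D^ip_{k-1})^n|\le cH^{k-1-i}$ in these rows, and there are at most $2^{k+1}C_*/c_0$ of them.

(c) Scale to $\tau=H=1$, and denote generating functions by a tilde. The criteria of \cite{JLZ} state that $\widetilde F_\ell-\delta^{-\ell-1}=O(|1-\zeta|^{k-1-\ell})$ as $\zeta\to1$. For $-1\le m\le k-1$, the function $\widetilde p_m-\delta^{-m-1}$ is bounded near $\zeta=1$, because $\widetilde p_m(e^{-x})=x^{-m-1}+O(1)$ and $\delta(e^{-x})=x(1+O(x^k))$. Thus the rational function $\widetilde\varepsilon_{\ell,i}=\delta^{-i}\widetilde F_\ell-\widetilde p_{\ell+i}$ has no pole in $|\zeta|\le1$, and its coefficients decay exponentially.
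\end{proof}

\section{Proof of Theorems \ref{thm:conv} and \ref{thm:dw}}\label{app:conv}

We first study the scalar equation $y'+\la y=p_\ell(t-s)$. For $0\le s<t_n$, $\la\in S$ and $0\le\ell\le k-1$, let
\[
 y_\ell(t)=\int_{-\infty}^te^{-\la(t-\xi)}p_\ell(\xi-s)\,d\xi,\qquad
 E_\ell(\la,s)=\big((D+\la)^{-1}p_\ell(\cdot-s)\big)^n-y_\ell(t_n).
\]

\begin{lemma}\label{lem:scalar}
With $\eta=h(s)$ and $\sigma=t_n-s$,
\begin{align}
 |E_{k-1}(\la,s)|&\le c\,\HH(s,t_n)(1+|\la|\sigma)^{1-\nu}&&\text{if }|\la|\eta\le1,\label{eqn:low}\\
 |E_\ell(\la,s)|&\le c\,\eta^\ell|\la|^{-1}(1+\sigma/\eta)^{-\nu}&&\text{if }|\la|\eta\ge1 .\label{eqn:high}
\end{align}
\end{lemma}

\begin{proof}
Let $|\la|\eta\le1$ and $y=y_{k-1}$. Then $E_{k-1}=((D+\la)^{-1}r)^n$, where $r=y'-Dy$ vanishes for $t_j\le s$. The function $y^{(k-1)}$ is Lipschitz, and $y^{(k)}(t)=e^{-\la(t-s)}$ for $t>s$. By \eqref{eqn:consist} and \eqref{eqn:half},
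\[
 |r^j|\le c\eta^{k-1}\quad\text{if }t_j-s<4C_*\eta,\qquad
 |r^j|\le c|\la|h(t_j)^ke^{-|\la|(t_j-s)(\cos\psi)/2}\quad\text{otherwise}.
\]
We apply Lemma \ref{lem:green} to the first part of $r$ and \eqref{eqn:blocks} to the second. For $s\le a\le t_n$ we have $1+|\la|h(a)\le2+|\la|(a-s)$, and therefore
\[
 \GG_\la(a,t_n)\,e^{-|\la|(a-s)(\cos\psi)/2}\le c(1+|\la|\sigma)^{-\nu}.
\]
Moreover $h(b_i)^{k+1}\le c\int_{J_{i-1}}h^k\,dt$ for $i\ge1$, and $|\la|h(b_0)^{k+1}\le\eta^k$. Thus
\[
 |E_{k-1}|\le c\bigg(\eta^k+|\la|\int_s^{t_n}h^k\,dt\bigg)(1+|\la|\sigma)^{-\nu},
\]
which implies \eqref{eqn:low}.

Now let $|\la|\eta\ge1$. The polynomial $P(x)=\sum_{i=0}^\ell(-1)^i\la^{-i-1}x^{\ell-i}/(\ell-i)!$ solves $P'+\la P=x^\ell/\ell!$. Hence $y_\ell(t)=P(t-s)-P(0)e^{-\la(t-s)}$ for $t\ge s$. On $[0,4C_*\eta]$ we have $|\la P|+|P'|\le c\eta^\ell$. Put $Q(t)=\min(1,(t-s)_+/\eta)P(t-s)$. The residual $p_\ell(\cdot-s)-(D+\la)Q$ vanishes unless $0<t_j-s<4C_*\eta$, by \eqref{eqn:half}. It is $O(\eta^\ell)$ by \eqref{eqn:consist}. By Lemma \ref{lem:green}, $((D+\la)^{-1}p_\ell(\cdot-s))^n-Q(t_n)$ obeys the bound \eqref{eqn:high}. So does $Q(t_n)-y_\ell(t_n)$, by the explicit formulas.
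\end{proof}

Let $\Gamma$ be the boundary of $\Sigma_\theta$, oriented upwards. Let $K$ be an operator-valued function, analytic near $\overline\Sigma_\theta\setminus\{0\}$, with $\|K(z)\|\le c|z|^{-\mu}$ for some $\mu\in(0,1)$. The convolution operator with symbol $K$ and the Dunford integral $K(D)$ are given by
\begin{equation}\label{eqn:rep}
 K(\partial_t)g(t)=\frac1{2\pi\ii}\int_\Gamma K(z)\int_0^te^{z(t-s)}g(s)\,ds\,dz,\qquad
 K(D)F=\frac1{2\pi\ii}\int_\Gamma K(z)(D-z)^{-1}F\,dz .
\end{equation}
The integrals converge absolutely for bounded $g$. Note that $\la=-z\in S$ for $z\in\Gamma\setminus\{0\}$.

\begin{proposition}\label{prop:general}
Let Condition \ref{cond} and Criterion \eqref{crit} hold. For $g\in W^{k,1}(0,T;X)$ put $F=g+\sum_{\ell=0}^{k-2}a_\ell\,g^{(\ell)}(0)$. Then
\begin{align*}
 \|(K(D)F)^n-K(\partial_t)g(t_n)\|\le{}&c\,\HH(0,t_n)\sum_{\ell=0}^{k-1}t_n^{\mu+\ell-k}\|g^{(\ell)}(0)\|\\
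 &+c\int_0^{t_n}\HH(s,t_n)(t_n-s)^{\mu-1}\|g^{(k)}(s)\|\,ds .
\end{align*}
\end{proposition}

\begin{proof}
Put $a_{k-1}=0$ and $\mathcal E_\ell(\la)=E_\ell(\la,0)+((D+\la)^{-1}a_\ell)^n$. By Taylor's formula and \eqref{eqn:rep}, the error equals
\begin{equation}\label{eqn:error}
 \frac1{2\pi\ii}\int_\Gamma K(z)\bigg(\sum_{\ell=0}^{k-1}\mathcal E_\ell(-z)g^{(\ell)}(0)+\int_0^{t_n}E_{k-1}(-z,s)g^{(k)}(s)\,ds\bigg)dz .
\end{equation}
We split $\Gamma$ at $|z|=1/h(s)$ and use Lemma \ref{lem:scalar}. In its notation,
\[
 \int_\Gamma|z|^{-\mu}|E_{k-1}(-z,s)|\,|dz|\le c\,\HH(s,t_n)\sigma^{\mu-1}+c\,\eta^{k-1+\mu}(1+\sigma/\eta)^{-\nu}\le c\,\HH(s,t_n)\sigma^{\mu-1}.
\]
This bounds the integral term and the term $\ell=k-1$.

Let $\ell\le k-2$ and $m=k-1-\ell$. Since $a_\ell=\varepsilon_{\ell,0}$, the bounds \eqref{eqn:high} and \eqref{crit} and Lemma \ref{lem:green} give
\begin{equation}\label{eqn:Ehigh}
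 |\mathcal E_\ell(\la)|\le cH^\ell|\la|^{-1}(1+t_n/H)^{-\nu},\qquad|\la|H\ge1 .
\end{equation}
For small $\la$ we iterate the identities $(D+\la)^{-1}=D^{-1}-\la(D+\la)^{-1}D^{-1}$ and $y_\ell=p_{\ell+1}-\la y_{\ell+1}$, the latter with $s=0$. After $m$ steps,
\[
 \mathcal E_\ell(\la)=\sum_{i=1}^m(-\la)^{i-1}\varepsilon_{\ell,i}^n+(-\la)^m\Big[\big((D+\la)^{-1}\varepsilon_{\ell,m}\big)^n+E_{k-1}(\la,0)\Big].
\]
By \eqref{crit}, Lemma \ref{lem:green} and \eqref{eqn:low}, it follows that
\begin{equation}\label{eqn:Elow}
 |\mathcal E_\ell(\la)|\le cH^{\ell+1}(1+t_n/H)^{-\nu}+c\,\HH(0,t_n)|\la|^m(1+|\la|t_n)^{1-\nu},\qquad|\la|H\le1 .
\end{equation}
We have $m\le k-1=\nu-3$ and $0\le k-\ell-\mu\le\nu$. Integrating \eqref{eqn:Ehigh} and \eqref{eqn:Elow} therefore yields
\[
 \int_\Gamma|z|^{-\mu}|\mathcal E_\ell(-z)|\,|dz|\le cH^{\ell+\mu}(1+t_n/H)^{-\nu}+c\,\HH(0,t_n)t_n^{\mu+\ell-k}\le c\,\HH(0,t_n)t_n^{\mu+\ell-k}.\qedhere
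\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Take $K(z)=(z^\al-A)^{-1}$, $\mu=\al$ and $g=f+Av$. The Laplace transform gives $u-v=K(\partial_t)g$. The scheme \eqref{eqn:scheme} reads $(D^\al-A)(U-v)=F$, that is, $U-v=K(D)F$. Hence \eqref{eqn:main} follows from Proposition \ref{prop:general}.

For the second assertion we may assume $f=0$. Let first $v\in D(A)$. Only the term $\mathcal E_0(-z)K(z)Av$ remains in \eqref{eqn:error}, and $\|K(z)Av\|=\|z^\al K(z)v-v\|\le c\|v\|$. By \eqref{eqn:Elow}, the part $|z|\le1/H$ of $\Gamma$ contributes at most $c\,\HH(0,t_n)t_n^{-k}\|v\|$. On the remaining part we use
\[
 \mathcal E_0(\la)=\la^{-1}\Big[\varepsilon_{0,0}^n-\big((D+\la)^{-1}\varepsilon_{0,-1}\big)^n+e^{-\la t_n}\Big].
\]
By \eqref{crit} and Lemma \ref{lem:green}, the second term in the bracket is bounded by $c(|\la|H)^{-1}(1+t_n/H)^{-\nu}$. The third is bounded by $c(|\la|t_n)^{-k}$. Together they contribute at most $c(H/t_n)^k\|v\|$. For the first term, note that $z^{-1}K(z)Av=O(|z|^{-1-\al})$ at infinity. By Cauchy's theorem, its integral over $\Gamma\cap\{|z|\ge1/H\}$ equals, up to sign, its integral over the arc $|z|=1/H$, $|\arg z|\le\theta$. The contribution is thus at most $c|\varepsilon_{0,0}^n|\|v\|\le c(H/t_n)^k\|v\|$.

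Finally, $u(t_n)$ and $U=v+(D^\al K(D)-I)F_0v$ depend boundedly on $v\in X$, and $D(A)$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dw}]
Take $K(z)=z(z^\al-A)^{-1}$ and $\mu=\al-1$. Then $u-v-tb=K(\partial_t)G$. By \eqref{eqn:scheme-dw}, $W$ is $K(D)$ applied to the corrected nodal values of $G$. Apply Proposition \ref{prop:general} to $G$, and use $G(0)=0$ and $G^{(\ell)}=g^{(\ell-1)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:rough}}\label{app:rough}

For $\la\in S$ let $y(t)=\int_{-\infty}^te^{-\la(t-s)}g(s)\,ds$ and $r=g-(D+\la)y$. We claim that
\begin{equation}\label{eqn:res-osc}
 \|r^j\|\le c\osc(t_j)\qquad\text{uniformly in }\la .
\end{equation}
Put $\eta=h(t_j)$ and $b=t_j-C_*\eta$. Let $P$ be a polynomial of degree less than $k$ with $\|g(s)-P(s)\|\le\beta(1+|s-t_j|/\eta)^k$ for $s\le T$. For $t\ge b$ we split $y$ into three parts,
\[
 y(t)=\int_{-\infty}^te^{-\la(t-s)}P\,ds+\int_b^te^{-\la(t-s)}(g-P)\,ds+e^{-\la(t-b)}\int_{-\infty}^be^{-\la(b-s)}(g-P)\,ds ,
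\]
and apply $D+\la$ to each of them by formula \eqref{eqn:D}. The first part is a polynomial of degree less than $k$, so it gives exactly $P(t_j)$. The second part, say $\check y$, satisfies $|\la|\|\check y\|+\|\check y'\|\le c\beta$ on $[b,t_j]$, so it gives $O(\beta)$ by \eqref{eqn:consist}. In the third part the integral is bounded by $c\beta|\la|^{-1}\max(1,(|\la|\eta)^{-k})$, while \eqref{eqn:consist} gives
\[
 \big|\big((D+\la)e^{-\la(\cdot-b)}\big)^j\big|\le c|\la|\min(1,(|\la|\eta)^k).
\]
As $\|g(t_j)-P(t_j)\|\le\beta$, this proves \eqref{eqn:res-osc}.

By \eqref{eqn:rep}, the error is at most $c\int_\Gamma|z|^{-\al}\|((D-z)^{-1}r)^n\|\,|dz|$, where $r$ is taken at $\la=-z$. We use the blocks $J_i$ with $b_0=0$. By its definition, $\osc$ is continuous and has comparable values on two adjacent blocks. Furthermore $\GG_\la(a,t_n)\le(1+|\la|(h(a)+t_n-a))^{-1}$. Thus \eqref{eqn:blocks} and \eqref{eqn:res-osc} give
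\[
 \|U^n-u(t_n)\|\le c\sum_{b_i\le t_n}h(b_i)\big(h(b_i)+t_n-b_i\big)^{\al-1}\osc(b_i).
\]
A term with $i\ge1$ is at most $c\int_{J_{i-1}}(t_n-s)^{\al-1}\osc(s)\,ds$. If $t_n\ge H$, the term $i=0$ is bounded by the same integral over $J_0$, and the proof is complete.

If $t_n<H$, we apply \eqref{eqn:stab} with $r$ replaced by zero after the index $n$. This gives $\|((D+\la)^{-1}r)^n\|\le c\min(t_n,|\la|^{-1})\osc(0)$. The error is then at most $ct_n^\al\osc(0)$, which implies the assertion. \qed

\section{Proof of Proposition \ref{prop:counter}}\label{app:counter}

Group the indices in pairs $(2m,2m+1)$, $m\ge k$. The corresponding trailing submatrix of $\tau D$ is block lower triangular and block Toeplitz. Its symbol $\mathsf D(\zeta)$ is a real $2\times2$ matrix polynomial, and $\mathsf D(0)$ has positive eigenvalues. Let $K_1(z)=(z^\al+1)^{-1}$, which is analytic off $(-\infty,0]$, and expand
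\begin{equation}\label{eqn:series}
 K_1(\mathsf D(\zeta))=\sum_{m\ge0}\mathsf K_m\zeta^m .
\end{equation}

Let $e$ be a normalized eigenfunction of $A$, and choose $\tau$ so that $Ae=-\tau^{-\al}e$. Arbitrarily small $\tau$ occur in this way. Take $v=0$ and $f(t)=\varphi(t/\tau)e$. Here $\varphi$ is a fixed smooth bump that equals $1$ at $k$ or at $k+\epsilon$, and whose support contains no other scaled node. The correction terms vanish, and the values $U^n$, $n\ge2k$, are $\tau^\al e$ times the entries of one column of the matrices $\mathsf K_m$. Both $\|u(t_n)\|$ and the right-hand side of \eqref{eqn:main} are $O(\tau^\al)$, uniformly in $n$. So \eqref{eqn:main} would imply that the $\mathsf K_m$ are bounded. We show instead that \eqref{eqn:series} has radius of convergence at most $3/4$.

Scale to $\tau=1$, and use the variables $a_m=y(m)$ and $b_m=(y(m+\epsilon)-y(m))/\epsilon$. In these variables the interpolation problems depend smoothly on $\epsilon$ and become Hermite problems at $\epsilon=0$. Up to coefficients of size $O(\epsilon)$, we therefore have
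\[
 (Dy)(m+\epsilon)=b_m,\qquad (Dy)(m)=\sum_{j\ge0}\varrho_ja_{m-j}-\sum_{j\ge1}\sigma_jb_{m-j}.
\]
The polynomials $\varrho(\zeta)=\sum_j\varrho_j\zeta^j$ and $\sigma(\zeta)=\sum_j\sigma_j\zeta^j$, with $\sigma_0=1$, are listed below. They are checked by verifying $\sum_j\varrho_jP(-j)=\sum_j\sigma_jP'(-j)$ for $\deg P\le k$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|l|c|}
\hline
 k&\varrho(\zeta)&\sigma(\zeta)&\zeta_0\\ \hline
 3&\frac52-2\zeta-\frac12\zeta^2&1+2\zeta&-\frac34\\
 4&3-3\zeta^2&1+4\zeta+\zeta^2&-\frac34\\
 5&\frac{10}3+3\zeta-6\zeta^2-\frac13\zeta^3&1+6\zeta+3\zeta^2&-\frac14\\
 6&\frac{11}3+9\zeta-9\zeta^2-\frac{11}3\zeta^3&1+9\zeta+9\zeta^2+\zeta^3&-\frac14\\ \hline
\end{array}
\]
The change of variables has determinant $\epsilon$. Hence, locally uniformly in $z$ and $\zeta$,
\[
 \epsilon\det(\mathsf D(\zeta)-z)=\varrho(\zeta)-z\sigma(\zeta)+O(\epsilon),\qquad \mathsf D_{21}(\zeta)=-1/\epsilon+O(1).
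\]
In each case $\varrho>0$ on $[\zeta_0,0]$ and $\sigma(\zeta_0)<0$. For small $\epsilon$, it follows that $\det\mathsf D$ and $\mathsf D_{21}$ do not vanish on $[\zeta_0,0]$, and that $\mathsf D(\zeta_0)$ has a negative eigenvalue.

Let $\zeta_*\in[\zeta_0,0)$ be the largest point of $[\zeta_0,0]$ at which $\mathsf D$ has an eigenvalue $z_*\le0$. Then $z_*<0$, and $K_1(\mathsf D(\zeta))$ is analytic near $(\zeta_*,0]$. For $\zeta$ slightly larger than $\zeta_*$, an eigenvalue $z$ near $z_*$ cannot be real, so the other eigenvalue is $\bar z$. Consequently
\[
 K_1(\mathsf D(\zeta))_{21}=\mathsf D_{21}(\zeta)\,\frac{\operatorname{Im}K_1(z)}{\operatorname{Im}z}.
\]
The boundary values $(|z_*|^\al e^{\pm\ii\pi\al}+1)^{-1}$ of $K_1$ are not real. The last expression is therefore unbounded as $\zeta\downarrow\zeta_*$, and the radius of convergence of \eqref{eqn:series} is at most $|\zeta_*|\le3/4$. \qed

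\end{document}
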